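\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}

\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Sum}[Lemma]{Summary}
\newtheorem{Char}[Lemma]{Characterisation}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Nota}[Lemma]{Notation}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ul}{\underline}

\begin{document}
\title{The arithmetic refinement of Hilbert's 14th problem and rings of $p$-adically bounded polynomials.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the text of his 14th problem Hilbert also asks for finite generation over $\Z$, and he singles out a question about a prime $p$ and polynomials in one variable. We answer this question in the negative for every $p$, and determine exactly when the ring in question is finitely generated. We then construct a subfield $L\subset\Q(t,y)$ of index $2$ such that $L\cap\Z[t,y]$ is not noetherian, although $L\cap \Q[t,y]$ is finitely generated by Zariski's theorem. So the refined problem has a positive answer only in one variable. Finally we show that the invariants of the additive group acting on affine $n$-space over $\Z$ are always finitely generated if and only if $n\le 3$.
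\end{abstract}

Hilbert's 14th problem is usually quoted as the question whether $L\cap k[x_1,\dots,x_n]$ is a finitely generated (f.g.) $k$-algebra, where $L$ is a field between $k$ and $k(x_1,\dots,x_n)$. The text of the problem in \cite{Hil} continues with a number-theoretic refinement. Given $X_1,\dots,X_m\in\Z[x_1,\dots,x_n]$, it asks whether
\[ I(X_1,\dots,X_m):=\Q(X_1,\dots,X_m)\cap\Z[x_1,\dots,x_n] \]
is f.g. as a ring. It ends with a particular question. Let $n=1$, let $p$ be a prime, and consider the integer polynomials which can be written as $G(X_1,\dots,X_m)/p^h$, for some polynomial $G$ and some $h$. They form the ring
\[ H_p(X_1,\dots,X_m):=\Z[1/p][X_1,\dots,X_m]\cap\Z[x_1,\dots,x_n]. \]
Hilbert asks whether finitely many of them suffice to express all the others, for all exponents $h$ at once.\footnote{We read $G$ as having integer coefficients. Our counterexamples remain non-noetherian after localising at $p$, so they also work if $G$ may have rational coefficients.}

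Over a field of characteristic $0$ the number of variables needed for a counterexample is known. O.~Zariski proved finite generation if $L$ has transcendence degree at most $2$ (\cite{Zar}). M.~Nagata found the first counterexample (\cite{Nag}), and S.~Kuroda found counterexamples with $n=3$ (\cite{Ku1}, \cite{Ku2}). For invariants of the additive group $\mathbb{G}_a$, D.~Daigle and G.~Freudenburg gave a counterexample with $n=5$ (\cite{DF}). These examples refute the statements over $\Z$ for $n\ge3$ resp. $n\ge 5$, because finite generation already fails after tensoring with $\Q$. They do not decide Hilbert's particular question, the refined problem for $n=2$, or the case of $\mathbb{G}_a$ in three or four variables. We know of no earlier answer to any of these. The closest positive result is due to S.~M.~Bhatwadekar and D.~Daigle, who proved finite generation for $\mathbb{G}_a$ in three variables over Dedekind domains \emph{containing $\Q$} (\cite{BD}).

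We settle all of these cases.
\begin{enumerate}
\item The ring $H_p(px^2-x,\,px^3-x^2)$ is not noetherian. There is a simple $p$-adic criterion which decides Hilbert's particular question for any given $X_1,\dots,X_m$ (Proposition \ref{one}).
\item There are explicit $X_1,X_2\in\Z[t,y]$ such that $I(X_1,X_2)$ is not noetherian (Proposition \ref{two}).
\item There is a triangular action of $\mathbb{G}_a$ on $\mathbb{A}^4_\Z$ whose ring of invariants is not noetherian, but becomes a polynomial ring over $\Q$ (Proposition \ref{four}).
\item For algebraically independent $f,g\in\Z[x_1,\dots,x_n]$, the ring $\Q[f,g]\cap\Z[x_1,\dots,x_n]$ is f.g. (Proposition \ref{pos}). Hence so are the invariants of every action of $\mathbb{G}_a$ on $\mathbb{A}^3_\Z$.
\end{enumerate}
The resulting sharp bounds are collected in Characterisation \ref{char}.

One would like to obtain 2.\ and 3.\ by letting $p$ take the place of a variable in a known example. The difficulty is the finite residue field. Kuroda's examples are constructed in characteristic $0$, and the characteristic $p$ analogue of the example in \cite{DF} is f.g., as shown by E.~Dufresne and A.~Maurischat (\cite{DM}). We use a different obstruction: over any field, the polynomials $u(u-1)$ and $u^2(u-1)$ have no common composite, because their ramification at $0$ and $1$ does not match. This is a case of \cite[Thm.~1.2]{BWZ}. We make the two polynomials appear on two components of a reducible surface, which resembles the gluing problems in S.~Keel's work on semiampleness (\cite{Kee}). The outline of the argument, a small reduction together with elements of large degree and bounded vanishing order, goes back to P.~Roberts (\cite{Rob}, see also \cite{Ku2}).

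Throughout it helps to regard $\Q[X_1,\dots,X_m]\cap\Z_{(p)}[x_1,\dots,x_n]$ as the ring of polynomials bounded by $1$ on the image of the $p$-adic unit polydisc. A description of this kind over the reals, for Kuroda's algebras, is given in \cite{Kru}.

\section{Preliminaries}

\begin{Nota}
(i) We write $\ul x$ for $x_1,\dots,x_n$ and $\ul X$ for $X_1,\dots,X_m$. For a ring $R$ and a prime number $\ell$ we set $R_{(\ell)}:=R\otimes\Z_{(\ell)}$. We write $\Z_p$ for the $p$-adic integers. Note that
\[ H_p(\ul X)_{(p)}=\Q[\ul X]\cap\Z_{(p)}[\ul x],\qquad H_p(\ul X)_{(\ell)}=\Z_{(\ell)}[\ul X]\quad\text{for }\ell\ne p. \]

(ii) A valuation of a field is extended to polynomials by taking the minimum over the coefficients. This is the \emph{Gauss valuation}, and the corresponding absolute value is the \emph{Gauss norm}.

(iii) An action of $\mathbb{G}_a$ on $\mathbb{A}^n_\Z$ has the form $\exp(sD)$ for a locally nilpotent derivation $D$ of $\Z[\ul x]$. Its ring of invariants is $\ker D$.
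\end{Nota}

\begin{Sum}\label{known} (Known results)

(i) (\cite{Zak}) If $L\subseteq\Q(\ul x)$ is a field of transcendence degree at most $1$, then $L\cap\Q[\ul x]=\Q[y]$ for some polynomial $y$.

(ii) (Miyanishi's theorem, \cite[Thm.~5.1]{Fre}) The kernel of a nonzero locally nilpotent derivation of $\Q[x_1,x_2,x_3]$ is a polynomial ring in two variables.

(iii) (Artin--Tate lemma) Let $A\subseteq B\subseteq C$ be rings with $A$ noetherian. If $C$ is f.g. over $A$ and is a finite $B$-module, then $B$ is f.g. over $A$.

(iv) Let $S$ be a regular local ring of dimension $2$ with fraction field $K$. For each prime $\fq$ of height one let an $S_\fq$-lattice $M(\fq)\subset K^N$ be given, equal to $S_\fq^N$ for almost all $\fq$. Then $M:=\bigcap_\fq M(\fq)$ is a free $S$-module of rank $N$, and $M_\fq=M(\fq)$.\footnote{By \cite[VII, \S4.3]{Bou}, $M$ is a reflexive lattice with these localisations. It has depth $2$, so it is free by the Auslander--Buchsbaum formula.}
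\end{Sum}

\begin{Lemma}\label{easy}
(i) Let $O$ be a discrete valuation ring with fraction field $K$. If the reductions of $f_1,\dots,f_k\in O[\ul x]$ are algebraically independent over the residue field, then $K[f_1,\dots,f_k]\cap O[\ul x]=O[f_1,\dots,f_k]$.

(ii) Let $A\subseteq R\subseteq\Z[\ul x]$ be rings with $A$ f.g. If $A_{(\ell)}=R_{(\ell)}$ for almost all $\ell$, and $R_{(\ell)}$ is f.g. over $\Z_{(\ell)}$ for the remaining $\ell$, then $R$ is f.g.

(iii) If $L\subseteq\Q(\ul x)$ has transcendence degree at most $1$, then $L\cap\Z[\ul x]=\Z[y]$ for some $y$.
\end{Lemma}

\textbf{Proof:} (i): If $G$ has Gauss valuation $0$, then so has $G(f_1,\dots,f_k)$.

(ii): Adjoin to $A$ finitely many elements of $R$ which generate the remaining $R_{(\ell)}$. The resulting ring agrees with $R$ at every prime number.

(iii): In Summary \ref{known} (i) we may take $y=0$, or $y\in\Z[\ul x]$ primitive without constant term. In the second case $y$ is nonconstant modulo every prime, and (i) applies. \hfill$\square$

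\section{Hilbert's question in one variable}

Let $X_1,\dots,X_m\in\Z[x]$ be not all constant. By Lemma \ref{easy} (iii) we have $I(\ul X)=\Z[y]$ for some $y$, and this ring contains $H_p(\ul X)$. Replacing $x$ by $y$, we may therefore assume $\Q(\ul X)=\Q(x)$.

\begin{Prop}\label{one}
If $\Q(\ul X)=\Q(x)$, the following are equivalent.

(i) $H_p(\ul X)$ is f.g.

(ii) $H_p(\ul X)$ is noetherian.

(iii) There are no $a,b\in\overline{\Q}_p$ with $|a|\le1<|b|$ and $X_i(a)=X_i(b)$ for all $i$.
\end{Prop}

\textbf{Proof:} Set $R:=H_p(\ul X)_{(p)}$. The extension $\Q[\ul X]\subseteq\Q[x]$ is finite and birational, so there is a primitive $c\in\Z[x]$ with $c\,\Q[x]\subseteq\Q[\ul X]$. The implication (i) $\Rightarrow$ (ii) is clear.

(ii) $\Rightarrow$ (iii): The ideal $c\,\Z_{(p)}[x]$ of $R$ is finitely generated, and as an $R$-module it is isomorphic to $\Z_{(p)}[x]$. So $x^k+h_1x^{k-1}+\dots+h_k=0$ for some $h_j\in R$. If $|a|\le1$ and $X_i(a)=X_i(b)$ for all $i$, then $|h_j(b)|=|h_j(a)|\le1$. Evaluating the equation at $b$ gives $|b|\le1$.

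(iii) $\Rightarrow$ (i): Set $B:=\Q_p[\ul X]$ and $R':=R\otimes\Z_p=B\cap\Z_p[x]$. By Lemma \ref{easy} (ii) and faithful flatness it suffices to show that $R'$ is f.g. over $\Z_p$.

By Hensel's lemma $c=c_0c_\infty$ in $\Z_p[x]$, with $c_0$ monic and $c_\infty$ a nonzero constant modulo $p$. The roots of $c_0$ have absolute value $\le1$, and those of $c_\infty$ have absolute value $>1$. Since $c_\infty$ is invertible modulo $c_0$, and $p$ is invertible modulo $c_\infty$,
\begin{equation}\label{split}
\Z_p[x]/(c)=\Z_p[x]/(c_0)\times\Q_p[x]/(c_\infty).
\end{equation}
The ideals $B\cap c_0\Q_p[x]$ and $B\cap c_\infty\Q_p[x]$ of $B$ are comaximal. Otherwise some $\Q_p$-homomorphism $B\to\overline{\Q}_p$ would kill both. It would extend to $\Q_p[x]/(c_0)$ and to $\Q_p[x]/(c_\infty)$, and the two images of $x$ would contradict (iii).

So there is an $e\in B$ with $e\equiv0 \bmod c_0$ and $e\equiv1\bmod c_\infty$. Let $e_k\in\Z_p[x]$ have the class $(0,p^{-k})$ in (\ref{split}). Then $e_k-p^{-k}e\in c\,\Q_p[x]\subseteq B$, so $e_k\in R'$ for all $k\ge0$. Hence $R'/c\,\Z_p[x]$ contains the image of $\Z_p\times\Q_p$, over which (\ref{split}) is finite. Thus $\Z_p[x]$ is a finite $R'$-module, and Summary \ref{known} (iii) applies. \hfill$\square$

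\textbf{Concrete example:} For $X_1=px^2-x$ and $X_2=px^3-x^2$ we have $x=X_2/X_1$, and both polynomials vanish at $a=0$ and at $b=1/p$. So Hilbert's question has a negative answer for every $p$.

This example depends on the node of the curve $(X_1,X_2)$. The rings $I(\ul X)$ and rings of invariants are normal, and for them we need another construction.

\section{A local model}\label{local}

Fix a prime $p$. Let $S$ be the localisation of $\Z[t]$ at the maximal ideal $(p,t)$, and set $K:=\Q(t)$. We work in the polynomial ring $K[u,v]$, with the following data.
\[
\begin{array}{c|cccccc}
i&\pi_i&q_i&\varphi_i&d_i=\deg\varphi_i&s_i&a_i=s_id_i\\ \hline
1&p&t-p&u(u-1)&2&1&2\\
2&t&t-p^2&u^2(u-1)&3&2&6
\end{array}
\]
The elements $\pi_1,\pi_2,q_1,q_2$ generate four different primes of $S$. Set $S':=S[1/(\pi_1\pi_2q_1q_2)]$. For $i=1,2$ define a valuation $w_i$ of $K$ by
\[ w_i\Bigl(\sum_j c_jt^j\Bigr):=\min_j\,(\ord_pc_j+ij). \]
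Its residue field is $\F_p(\lambda_i)$, where $\lambda_1:=t/p$ and $\lambda_2:=p^2/t$. On $p,t,q_1,q_2$ the valuation $w_1$ takes the values $1,1,1,1$, and $w_2$ takes the values $1,2,1,2$. Let $V\supset S$ be the valuation ring of $w_1$. It has uniformiser $p$.

\begin{Def}\label{adm}
An $S$-subalgebra $T\subset K[u,v]$ is \emph{admissible} if it is the intersection of its localisations $T_\fq$ at the height one primes $\fq$ of $S$, and if these satisfy the following conditions.
\begin{itemize}
\item[(T1)] If $\fq$ is none of the $(\pi_i)$, $(q_i)$, then $T_\fq=S_\fq[u,v]$.
\item[(T2)] If $\fq=(\pi_i)$, then $T_\fq=S_\fq[\pi_i^{s_i}u,v]$.
\item[(T3)] If $\fq=(q_i)$, then there are an integer $c\ge0$ and an $\varepsilon_i\in S'\cap S_\fq$ with $w_i(\varepsilon_i)>0$, such that
\[ \Lambda_i\subseteq T_\fq\subseteq q_i^{-c}\Lambda_i,\quad\text{where}\quad \Phi_i:=\varphi_i-\varepsilon_iv,\quad \Lambda_i:=S_\fq[u,v,\Phi_i/q_i^{a_i}]. \]
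\end{itemize}
\end{Def}

\begin{Prop}\label{crit}
Let $T$ be admissible, and let $R\subseteq T$ be a subring which contains $v$ and generates $T$ as an $S$-module. Then $R$ is not noetherian.
\end{Prop}

\textbf{Idea of proof:} The valuations $w_1,w_2$ belong to two exceptional curves on a blowup of $\operatorname{Spec}S$, which meet in one point. On the $i$-th curve the zeros imposed by (T2) exactly balance the poles allowed by (T3). This forces the restriction of an element of $T$ to be a polynomial in $\varphi_i$. At the common point it is then a polynomial in both $\varphi_1$ and $\varphi_2$, so it does not involve $u$. The same balance keeps a certain determinant small, and this yields elements of large degree in $u$ which vanish only to bounded order. The precise statements are as follows.

\begin{Lemma}\label{main}
Let $T$ be admissible.

(i) $T\subseteq V[u,v]$, and the image of $T$ in $(V/pV)[u,v]$ lies in $\F_p[v]$.

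(ii) The image of $T$ in $(V/p^6V)[u,v]$ contains elements of arbitrarily large degree in $u$.
\end{Lemma}

\textbf{Proof (Proposition \ref{crit}):} By (i), $\fn:=R\cap pV[u,v]$ is an ideal of $R$, and $R=\Z[v]+\fn$. Suppose $\fn=(F_1,\dots,F_k)$. Then every element of $R$ is congruent modulo $\fn^6$ to a polynomial of degree at most $5$ in the $F_j$, with coefficients in $\Z[v]$. Hence the image of $R$ in $(V/p^6V)[u,v]$ has bounded degree in $u$. The same holds for its $S$-span, which contradicts (ii). \hfill$\square$

To prove Lemma \ref{main} we need to control residues. Let $O$ be the localisation of
\[ \Z[\lambda_1,\lambda_2]\cong\Z[Y_1,Y_2]/(Y_1Y_2-p) \]
at $(\lambda_1,\lambda_2)$. It is a regular local ring with parameters $\lambda_1,\lambda_2$ and residue field $\F_p$, and we have $w_1=\ord_{\lambda_2}$ and $w_2=\ord_{\lambda_1}$. From
\[ p=\lambda_1\lambda_2,\quad t=\lambda_1^2\lambda_2,\quad q_1=p(\lambda_1-1),\quad q_2=t(1-\lambda_2) \]
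we get $S'\subset O[1/(\lambda_1\lambda_2)]$.

\begin{Lemma}\label{res}
Let $h\in S'$ satisfy $w_i(h)\ge0$, and let $\bar h\in\F_p(\lambda_i)$ be its residue.

(i) $\bar h$ has no poles outside $\lambda_i\in\{0,1,\infty\}$. Its order at $\lambda_i=\infty$ is at least $\ord_{\pi_i}h$, and its order at $\lambda_i=1$ is at least $\ord_{q_i}h$.

(ii) If both $w_1(h)\ge 0$ and $w_2(h)\ge0$, then $h\in O$. In that case $\bar h$ is regular at $\lambda_i=0$, and its value there is the class of $h$ in the residue field of $O$.
\end{Lemma}

\textbf{Proof:} (i): We may assume $w_i(h)=0$. Set $\kappa:=1/\lambda_i$ and $j:=3-i$, so that $w_i(\pi_j)=1$. For $g\in K^*$ let $[g]$ be the residue of $g/\pi_j^{w_i(g)}$. This is multiplicative in $g$. Substituting $p=\kappa t$ if $i=1$, and $t=\kappa p^2$ if $i=2$, we find
\[ [g]\in\F_p[\kappa]\ \text{ for } 0\neq g\in S,\qquad [\pi_i]=\kappa,\qquad [q_i]=\pm(1-\kappa),\qquad [\pi_j]=1,\qquad [q_j]=\pm1. \]
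Now write $h$ as an element of $S$ times powers of $\pi_1,\pi_2,q_1,q_2$, the exponents being the orders of $h$ at these primes.

(ii): An element of $O[1/(\lambda_1\lambda_2)]$ without poles along $\lambda_1$ and $\lambda_2$ lies in $O$. Its residue lies in $O/(\lambda_{3-i})=\F_p[\lambda_i]_{(\lambda_i)}$. \hfill$\square$

\textbf{Proof (Lemma \ref{main}):} (i): Let $0\ne F\in T$. By (T1) its coefficients lie in $S'$. Set
\[ m_1:=2w_1(F)-w_2(F),\qquad m_2:=w_2(F)-w_1(F),\qquad G:=F/(p^{m_1}t^{m_2}). \]
Then $w_1(F)=m_1+m_2$ and $w_1(G)=w_2(G)=0$. Let $G_i\ne0$ be the reduction of $G$ with respect to $w_i$.

Fix $i$, and use the coordinate $\tau:=1/(1-\lambda_i)$. The points $\lambda_i=\infty,1,0$ become $\tau=0,\infty,1$. By Lemma \ref{res} we can write $G_i$ as a finite sum
\[ G_i=\sum_{j\in\Z}\tau^jg_j,\qquad g_j\in\F_p[u,v]. \]
By (T2) the coefficient of $u^kv^l$ in $G$ has order at least $s_ik-m_i$ at $\pi_i$. So Lemma \ref{res} (i) gives
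\begin{equation}\label{upper}
s_i\deg_ug_j\le j+m_i\qquad\text{whenever }g_j\ne0.
\end{equation}

Next expand $G=\sum b_{kle}\,u^kv^l\Phi_i^e$ with $0\le k<d_i$. Since $\Phi_i$ is monic in $u$, this expansion is unique, and we have $b_{kle}\in S'$ and $w_i(b_{kle})\ge0$. The elements $u^kv^l(\Phi_i/q_i^{a_i})^e$ with $k<d_i$ form a basis of $\Lambda_i$, so (T3) gives $\ord_{q_i}b_{kle}\ge-a_ie-c$. As $w_i(\varepsilon_i)>0$, reduction yields
\begin{equation}\label{expa}
G_i=\sum\bar b_{kle}\,u^kv^l\varphi_i^e,\qquad \ord_{\tau=\infty}\bar b_{kle}\ge-a_ie-c.
\end{equation}
For $\xi\in\{0,1\}$ let $\mu_\xi$ be the multiplicity of $\xi$ as a root of $\varphi_i$. Define a valuation on $\F_p(\tau)[u,v]$ by
\[ \omega_\xi\Bigl(\sum \beta_{kl}(u-\xi)^kv^l\Bigr):=\min_{k,l}\,\bigl(\ord_{\tau=\infty}\beta_{kl}+ka_i/\mu_\xi\bigr). \]
Then $\omega_\xi(\varphi_i)=a_i$, and (\ref{expa}) gives $\omega_\xi(G_i)\ge-c$. The same argument applies to every power $F^\nu$, with the same $c$, and gives $\nu\,\omega_\xi(G_i)\ge-c$. Hence $\omega_\xi(G_i)\ge0$, which means
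\begin{equation}\label{lower}
\ord_{u=\xi}\,g_j\ge j\mu_\xi/a_i\qquad\text{for }\xi=0,1.
\end{equation}
Since $\mu_0+\mu_1=d_i=a_i/s_i$, we obtain from (\ref{upper}) and (\ref{lower}) that
\begin{equation}\label{both}
\max\{0,j\}\le s_i\deg_ug_j\le j+m_i\qquad\text{whenever }g_j\ne0.
\end{equation}
So $m_1,m_2\ge0$, and therefore $w_1(F)\ge0$.

Now suppose $w_1(F)=0$. Then $m_1=m_2=0$ and $G=F$. For each nonzero $g_j$ we have $j\ge 0$ and equality in (\ref{both}), hence equality in (\ref{lower}). As $\mu_1=1$, the number $j/a_i$ is an integer, and $g_j\in\F_p[v]\cdot\varphi_i^{j/a_i}$. Thus
\[ G_i=P_i(\tau^{a_i}\varphi_i)\qquad\text{for some }P_i\in\F_p[v][Y]. \]
By Lemma \ref{res} (ii), $G_1$ and $G_2$ have the same value at $\tau=1$. That is,
\[ P_1\bigl(u(u-1)\bigr)=P_2\bigl(u^2(u-1)\bigr). \]
Subtract $P_1(0)=P_2(0)$ from both sides, and suppose the result is nonzero. The left side shows that it vanishes to the same positive order at $u=0$ and at $u=1$. The right side shows that the order at $u=0$ is twice the order at $u=1$. This is impossible, so $G_1=P_1(0)\in\F_p[v]$.

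(ii): Fix $\delta\ge0$, and let $N:=(\delta+1)(\delta+2)/2$ be the number of monomials $u^kv^l$ with $k+l\le\delta$. The sums below run over these monomials. By Summary \ref{known} (iv), the elements of $T$ of total degree at most $\delta$ form a free $S$-module $M$ of rank $N$. Let $\Delta\in K^*$ be the determinant of a basis of $M$ with respect to the monomials. By (T1) and (T2), $\Delta$ is a unit of $S'$ and
\[ \ord_{\pi_i}\Delta=s_i\sum k. \]
Put $e:=\lfloor k/d_i\rfloor$. By (T3) the localisation of $M$ at $(q_i)$ contains the $N$ elements
\[ u^{k-d_ie}v^l(\Phi_i/q_i^{a_i})^e=q_i^{-a_ie}\bigl(u^kv^l+\text{terms of lower degree in }u\bigr). \]
Their matrix is triangular, and $a_ie\ge s_i(k-d_i+1)$. Therefore
\[ \ord_{q_i}\Delta\le-s_i\sum k+s_i(d_i-1)N. \]
Since $w_1$ has the value $1$ on each of $\pi_1,\pi_2,q_1,q_2$, the sums cancel, and $w_1(\Delta)\le N+4N=5N$.

By (i) the $V$-span of $M$ lies in $V^N$, and its colength is $w_1(\Delta)$. So its image in $(V/p^6V)^N$ has length at least $N$. If the degree in $u$ were bounded by $b$ on the image of $T$, this length would be at most $6(b+1)(\delta+1)$. For large $\delta$ this is less than $N$. \hfill$\square$

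\section{Realisation by a subfield of $\Q(t,y)$}

\begin{Prop}\label{two}
For any prime $p$ set $X_1:=t(1-t)$ and
\[ X_2:=p\,t^3(1-t)^2+(t-p)^2(1-t-p)^2(t-p^2)^3(1-t-p^2)^6\,y. \]
Then $L:=\Q(X_1,X_2)$ has index $2$ in $\Q(t,y)$, and $R:=L\cap\Z[t,y]$ is not noetherian.
\end{Prop}

\textbf{Proof:} Let $\sigma$ be the involution $t\mapsto1-t$ of $K$, and set
\[ \rho:=\frac{q_1^2\,\sigma(q_1)^2\,q_2^3\,\sigma(q_2)^6}{p\,t^2(1-t)^2},\qquad z:=t+\rho y=\frac{X_2}{pX_1^2}. \]
Extend $\sigma$ to $\Q(t,y)=K(z)$ by $\sigma(z)=z$. Its fixed field is $\Q(X_1,z)=L$.

The ring $C:=\Z[t,y]\cap\Z[t,\sigma(y)]$ is stable under $\sigma$, and its ring of invariants is $R$. For $F\in C$ we have
\[ (1-2t)F=(1-t)\bigl(F+\sigma(F)\bigr)-\bigl(tF+\sigma(tF)\bigr), \]
and $1-2t$ is a unit of $S$. So, with a new variable $v$, the ring $R[v]$ generates
\[ T:=S[y,v]\cap S[\sigma(y),v] \]
as an $S$-module. By Proposition \ref{crit} and Hilbert's basis theorem it suffices to show that $T$ is admissible for a suitable coordinate $u$.

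Take $u:=(z-t)/(1-2t)$. Then $u-1=(z-\sigma(t))/(1-2t)$, and hence
\[ T=S[u/\rho,\,v]\cap S[(u-1)/\sigma(\rho),\,v]. \]
Both rings on the right are free over $S$, so $T$ is the intersection of its localisations in height one. Up to units of $S$, the elements $\rho$ and $\sigma(\rho)$ are
\[ \frac{q_1^2q_2^3}{p\,t^2}\qquad\text{and}\qquad\frac{q_1^2q_2^6}{p\,t^2}. \]
This gives (T1) and (T2).

We check (T3) with $\varepsilon_i=0$ and $c=3$. Write $q=q_i$ and $\fq=(q)$. Then $T_\fq=A[v]$, where
\[ A:=S_\fq[u/q^\alpha]\cap S_\fq[(u-1)/q^\beta], \]
with $(\alpha,\beta)=(2,2)$ for $i=1$ and $(\alpha,\beta)=(3,6)$ for $i=2$. The element $\psi:=\varphi_i/q^{a_i}$ is a primitive polynomial in each of these two polynomial rings. In particular $\Lambda_i\subseteq T_\fq$.

Conversely let $F\in A$, and write $F=F_0+\psi F_1$ in $K[u]$ with $\deg F_0<d_i$. Explicitly,
\[ F_0=\begin{cases}F(0)(1-u)+F(1)u&\text{if }i=1,\\ F(0)(1-u^2)+F(1)u^2+F'(0)u(1-u)&\text{if }i=2.\end{cases} \]
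Here $F(0),F(1)\in S_\fq$. For $i=2$ we also have $q^3F'(0)\in S_\fq$ and $u(1-u)/q^3\in A$. So $F_0\in A\cap q^{-3}S_\fq[u]$. Then $\psi F_1\in A$, and $F_1\in A$ by Gauss's lemma. Induction on the degree gives $F\in q^{-3}S_\fq[u,\psi]$, as required. \hfill$\square$

\section{Realisation by invariants of $\mathbb{G}_a$}

Keep the data of Section \ref{local}, and set
\[ r:=q_1^2q_2^6\in\Z[t],\qquad \varphi(u):=q_2^6\,\varphi_1(u)+q_1^2\,\varphi_2(u)\in\Z[t][u]. \]
On $\Z[t,x,y,z]$ consider the triangular derivation
\[ D:=r\,\frac{\partial}{\partial x}-p^8t^2\,\frac{\partial}{\partial y}-\varphi'(p^7x)\,\frac{\partial}{\partial z}, \]
where $\varphi'$ is the derivative with respect to $u$. It defines an action of $\mathbb{G}_a$ over $\Z$, since $\exp(sD)$ fixes $t$ and sends $x,y,z$ to the integer polynomials
\[ x+rs,\qquad y-p^8t^2s,\qquad z-\frac{\varphi(p^7x+p^7rs)-\varphi(p^7x)}{p^7r}. \]

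\begin{Prop}\label{four}
Let $R:=\ker D\subset\Z[t,x,y,z]$.

(i) Neither $R$ nor $R_{(p)}$ is noetherian.

(ii) $R\otimes\Q=\Q[t,U,W]$ for algebraically independent $t,U,W\in R$. The ring $H_p(t,U,W)$ is not noetherian.
\end{Prop}

\textbf{Proof:} (i): The elements
\[ u:=p^7x+\frac{r}{p\,t^2}\,y,\qquad v:=p^{-7}\varphi(p^7x)+rz \]
are killed by $D$. Since $\varphi(0)=0$, we have $v\in R$. On $K[x,y,z]=K[x,u,v]$ the derivation $D$ is $r\,\partial/\partial x$. Hence $R=K[u,v]\cap\Z[t,x,y,z]$.

We compute $R_\fq=K[u,v]\cap \Z[t]_\fq[x,y,z]$ for every height one prime $\fq$ of $\Z[t]$, using Lemma \ref{easy} (i). Set $U:=pt^2u=p^8t^2x+ry\in R$. If $r\notin\fq$, then $U$ and $v$ remain algebraically independent modulo $\fq$. So
\begin{equation}\label{loc1}
R_\fq=\Z[t]_\fq[pt^2u,\,v]\qquad\text{if }r\notin\fq.
\end{equation}
If $r\in\fq$, then $p$ and $t$ are units at $\fq$, and $u\equiv p^7x$ modulo $r$. Therefore
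\[ \Psi:=\frac{\varphi(u)-p^7v}{r}=\frac{\varphi(u)-\varphi(p^7x)}{r}-p^7z \]
lies in $-p^7z+\Z[t]_\fq[x,y]$, and $u,\Psi$ remain algebraically independent modulo $\fq$. So
\begin{equation}\label{loc2}
R_\fq=\Z[t]_\fq[u,\Psi]=\Z[t]_\fq[u,v,\Psi]\qquad\text{if }r\in\fq.
\end{equation}

Now let $T:=K[u,v]\cap S[x,y,z]$. It is the intersection of its localisations in height one, and (\ref{loc1}) gives (T1) and (T2). Set $\varepsilon_1:=p^7/q_2^6$ and $\varepsilon_2:=p^7/q_1^2$. Then $w_1(\varepsilon_1)=1$, $w_2(\varepsilon_2)=5$, and
\[ \Psi=\frac{\Phi_1}{q_1^2}+\frac{\varphi_2}{q_2^6}=\frac{\varphi_1}{q_1^2}+\frac{\Phi_2}{q_2^6}. \]
So (\ref{loc2}) gives (T3) with $c=0$. Since $T$ is a localisation of $R$ and of $R_{(p)}$ by elements of $\Z[t]$ which are units in $S$, Proposition \ref{crit} applies to both rings.

(ii): Set $\Theta:=t^6\Psi$. As $\varphi$ has degree $3$ in $u$,
\[ E:=r\Theta+p^7t^6v=t^6\varphi(u)\in\Q[t,U]. \]
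By (\ref{loc1}) and (\ref{loc2}), the rings $R\otimes\Q$ and $\Q[t,U,v,\Theta]$ agree at every maximal ideal of $\Q[t]$, so they are equal. Choose $A,B\in\Q[t]$ with $Ap^7t^6+Br=1$, and set $W:=A\Theta-Bv$. Then
\[ \Theta=BE+p^7t^6W,\qquad v=AE-rW. \]
Thus $R\otimes\Q=\Q[t,U,W]$, and this ring has transcendence degree $3$. After multiplying $W$ by a nonzero integer we have $W\in R$. Finally $H_p(t,U,W)_{(p)}=R_{(p)}$, which is not noetherian by (i). \hfill$\square$

\section{Appendix}

\subsection*{Finite generation for two algebraically independent polynomials}

The next proposition shows that neither the four variables nor the three generators in Proposition \ref{four} can be reduced. Its proof uses the classical description of absolute values on a rational function field by key polynomials or discs (cf.~\cite{Mac}). We prove the part of it that we need.

\begin{Prop}\label{pos}
Let $f,g\in\Z[\ul x]$ be algebraically independent. Then $R:=\Q[f,g]\cap\Z[\ul x]$ is f.g., and so is $H_p(f,g)$ for every prime $p$.
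\end{Prop}

\textbf{Idea of proof:} We restrict $f$ and $g$ to a suitable curve in the unit polydisc, and let $\Phi$ be the $p$-adic analytic relation between the restrictions. A rescaled polynomial approximation $h$ of $\Phi$ has the property that the Gauss norm of $\Q(f,h)$ extends in only one way to $\Q(f,g)$. This makes $R_{(p)}$ finite over $\Z_{(p)}[f,h]$.

\textbf{Proof:} Some Jacobian minor $J=f_{x_i}g_{x_j}-f_{x_j}g_{x_i}$ is nonzero. If a prime $\ell$ does not divide $J$, then $f,g$ are algebraically independent modulo $\ell$, and $R_{(\ell)}=\Z_{(\ell)}[f,g]$. By Lemma \ref{easy} (ii), both claims follow once we show that $R_{(p)}=H_p(f,g)_{(p)}$ is f.g. over $\Z_{(p)}$ for each $p$.

Fix $p$. After subtracting its constant term and dividing by a power of $p$, we may assume that $f$ is nonconstant modulo $p$. This does not change $R$. Let $|\cdot|$ be the $p$-adic Gauss norm on the completion of $\Q(\ul x)$. Let $E$ be the closure of $\Q(f)$ in this field, and $\Z_p\langle f\rangle$ the closure of $\Z[f]$. The norm on $\Q(f)$ is the Gauss norm in $f$, so $E$ has residue field $\F_p(\bar f)$. The derivation $f_{x_i}\partial_{x_j}-f_{x_j}\partial_{x_i}$ is continuous, kills $E$, and does not kill $g$. Hence $g$ is transcendental over $E$, and
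\[ \|P\|_0:=|P(g)| \]
is an absolute value on $E(Y)$.

\emph{Step 1: The polynomial $\Phi$.} Choose $M$ so large that the substitution $\gamma:x_k\mapsto s^{M^k}$ leaves $f$ nonconstant modulo $p$. Let $N\geq 1$ be the degree of the reduction of $\gamma(f)$. Let $E_1$ be the completion of $\Q(s)$ for the Gauss norm. Then $f\mapsto\gamma(f)$ embeds $E$ isometrically in $E_1$. The elements $1,s,\dots,s^{N-1}$ form a basis of $E_1$ over $E$, and also of $\Z_p\langle s\rangle$ over $\Z_p\langle f\rangle$. Indeed both statements hold for the reductions modulo $p$, and they lift by completeness.

Let $\Phi\in\Z_p\langle f\rangle[Y]$ be the characteristic polynomial of $\theta:=\gamma(g)$ in this basis. It is a power of the minimal polynomial of $\theta$ over $E$. So its roots $\theta_1,\dots,\theta_N$ in an algebraic closure $\overline E\supseteq E_1$ are conjugate. As $E$ is complete, conjugation preserves the absolute value of $\overline E$. Furthermore
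\begin{equation}\label{dom}
|P(\theta)|\le\|P\|_0\qquad\text{for all }P\in E[Y].
\end{equation}
For $P\in\Q[f][Y]$ this holds because $\gamma$ does not increase Gauss norms. The general case follows by clearing denominators and by continuity.

\emph{Step 2: Centred absolute values.} Let $\|\cdot\|$ be an absolute value on $E(Y)$ extending that of $E$. Call it \emph{centred} if, for some extension to $\overline E(Y)$, the function $\beta\mapsto\|Y-\beta\|$ on $\overline E$ attains a minimum at a root of $\Phi$. We claim that a centred absolute value is determined by $\|\Phi\|$.

Let the minimum be $\varrho>0$, attained at $\theta_k$. The ultrametric inequality and minimality give $\|Y-\beta\|=\max\{\varrho,|\theta_k-\beta|\}$ for all $\beta$. So for a monic $P\in E[Y]$ with roots $\beta_l$,
\[ \|P\|=\prod_l\max\{\varrho,|\theta_k-\beta_l|\}. \]
By conjugacy this does not depend on $k$. For $P=\Phi$ it is strictly increasing in $\varrho$. This proves the claim.

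\emph{Step 3: $\|\cdot\|_0$ is centred.} Extend it to $\overline E(Y)$, and number the roots so that $\varrho:=\|Y-\theta_1\|_0\le\|Y-\theta_k\|_0$ for all $k$. Suppose $\|Y-\beta\|_0<\varrho$ for some $\beta\in\overline E$. Then $|\beta-\theta_k|\ge\varrho$ for all $k$. By conjugacy, $|\beta'-\theta_1|\ge\varrho$ for every conjugate $\beta'$ of $\beta$. Hence
\[ \|Y-\beta'\|_0\le\max\{\varrho,|\theta_1-\beta'|\}=|\theta_1-\beta'|, \]
and the inequality is strict for $\beta'=\beta$. For the minimal polynomial $P$ of $\beta$ over $E$ this gives $\|P\|_0<|P(\theta_1)|=|P(\theta)|$, contradicting (\ref{dom}).

\emph{Step 4: The element $h$.} We have $\|\Phi\|_0=|p|^c$ for some integer $c\ge0$. Choose a monic $F\in\Z[f][Y]$ of degree $N$ with $F\equiv\Phi$ modulo $p^{c+1}$, and set $h:=F(g)/p^c$. Then $|h|=1$, so $h\in R_{(p)}$. The element $g$ is integral over $\Z[f,h]$, so $f$ and $h$ are algebraically independent.

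Let $\|\cdot\|$ be any extension to $\Q(f,g)$ of the Gauss norm of $\Q(f,h)$ in the variables $f,h$. We claim that it agrees with $|\cdot|$. Its completion contains $E$, and $\|g\|\le1$ by integrality. So $\Phi(g)/p^c$ has norm $1$ and the same residue as $h$. This residue is transcendental over $\F_p(\bar f)$. In particular $g$ is transcendental over $E$ in this completion, and we obtain an absolute value $\|\cdot\|$ on $E(Y)$ with $\|\Phi\|=|p|^c$.

Suppose it is not centred, and extend it to $\overline E(Y)$. Then some $\beta\in\overline E$ satisfies $\|Y-\beta\|<\|Y-\theta_k\|$ for all $k$. Each $(Y-\theta_k)/(\beta-\theta_k)$ then has residue $1$. So $\Phi/p^c$ has the same residue as $\Phi(\beta)/p^c\in\overline E$, which is algebraic over $\F_p(\bar f)$. This is a contradiction. Thus $\|\cdot\|$ is centred, and it equals $\|\cdot\|_0$ by Steps 2 and 3.

\emph{Step 5: Finiteness.} Let $b\in R_{(p)}$. It is integral over $\Q[f,h]$, so its minimal polynomial over $\Q(f,h)$ has coefficients in $\Q[f,h]$. By Step 4, $b$ has absolute value at most $1$ for every extension of the Gauss norm of $\Q(f,h)$. So these coefficients lie in $\Z_{(p)}[f,h]$. Thus $R_{(p)}$ lies between the noetherian normal ring $\Z_{(p)}[f,h]$ and its integral closure in the finite separable extension $\Q(f,g)$. It is therefore a finite $\Z_{(p)}[f,h]$-module. \hfill$\square$

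\begin{Char}\label{char}
Let $n,m\ge1$, and let $p$ be a prime.

(i) $L\cap\Z[x_1,\dots,x_n]$ is f.g. for every subfield $L\subseteq\Q(x_1,\dots,x_n)$ if and only if $n=1$.

(ii) $H_p(X_1,\dots,X_m)$ is f.g. for all integer polynomials $X_1,\dots,X_m$ if and only if $m=1$. It is f.g. for all algebraically independent ones, in any number of variables, if and only if $m\le2$.

(iii) Every action of $\mathbb{G}_a$ on $\mathbb{A}^n_\Z$ has a f.g. ring of invariants if and only if $n\le3$. The same holds for kernels of locally nilpotent derivations of $\Z[x_1,\dots,x_n]$.
\end{Char}

\textbf{Proof:} The counterexamples are those of Propositions \ref{one}, \ref{two} and \ref{four}, with further variables adjoined where necessary. The case $n=1$ of (i) and the case $m=1$ of (ii) follow from Lemma \ref{easy}. The case of two algebraically independent polynomials is Proposition \ref{pos}.

Let $D\ne0$ be a locally nilpotent derivation of $\Z[x_1,x_2,x_3]$. By Summary \ref{known} (ii), its kernel is $\Q[f,g]\cap\Z[x_1,x_2,x_3]$ for some algebraically independent integer polynomials $f,g$. So it is f.g. by Proposition \ref{pos}. For $n<3$ adjoin variables killed by $D$; the original kernel is a quotient of the new one. \hfill$\square$

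\end{document}
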